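\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Th]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathcal H^d}
\newcommand{\LL}{\mathfrak L}
\newcommand{\osc}{\overline{\Delta}}

\title[Traces of weighted Besov spaces: a short proof]{Traces of weighted Besov spaces to Ahlfors--David regular sets: a short proof in the limiting case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\in[1,\infty)$, $\theta\in(0,p)$, and let $\gamma$ be a local Muckenhoupt $A_p$ weight. Chikalov has described the traces of $B^{\theta/p}_{p,1}(\R^n,\gamma)$ to Ahlfors--David regular sets that are codimension-$\theta$ almost regular with respect to $\gamma$. We give a short, self-contained proof of his theorem under its original hypotheses, singular points included. Both directions follow from one covering inequality. The proof uses no partition of unity, Hardy inequality or differentiation theorem.
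\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Restricting a function in $B^s_{p,q}(\R^n)$ to a $d$-dimensional plane costs $(n-d)/p$ derivatives, provided that $s>(n-d)/p$ \cite{Bes}. For $s=(n-d)/p$ and $q=1$ no smoothness remains: by the work of Burenkov and Gol'dman \cite{BG,Gol}, the traces fill all of $L_p(\R^d)$. The prototype is Gagliardo's theorem \cite{Gag} that the traces of $W^1_1$ on a hyperplane form $L_1$. Johnsen \cite{Joh} proved surjectivity for hyperplanes by functional-analytic means, and Triebel \cite[Section~18]{Tri} treated compact Ahlfors--David regular sets.

Weighted results in the limiting case were obtained by Haroske and Schmeisser \cite{HS} for $|x|^\alpha$ with $\alpha>-(n-1)$, and by Piotrowska \cite{Pio} for powers of the distance to the set. Chikalov \cite{Ch1} then proved a theorem for local Muckenhoupt weights which allows the boundary measure to be infinite near finitely many points. A metric version without such points appears in \cite{Ch2}; in that setting an extension operator cannot in general be linear \cite{Ch3}.

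The proof in \cite{Ch1} is the only one we know that covers the singular points. Its direct part uses a pointwise inequality from \cite{GKZ} and a weighted Hardy inequality. Its inverse part glues local averages at adaptively chosen scales. This requires an approximation theorem in the trace-space, an analysis of four types of pairs of regular and singular cubes, and a separate computation of the trace of the extension.

The purpose of this paper is to prove the same theorem without these steps. There are three simplifications.
\begin{enumerate}
\item One covering inequality (Lemma~\ref{Lm.cover}) moves integrals from the set to $\R^n$ and back.
\item The Hardy-type hypothesis at a singular point is needed only to bound the measure of an annulus (Lemma~\ref{Lm.sing}). Since $q=1$, Minkowski's inequality does the rest.
\item Subtracting one bump function per singular point reduces the extension problem to data in $L_p$. It then suffices to extend smooth functions vanishing near the singular points, which is done by cutting them off in a thin layer around the set.
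\end{enumerate}
The idea of expanding the data into a series of smooth functions and extending each term in its own thin layer is not ours. It is Mironescu's proof \cite{Mir} of Gagliardo's theorem, and a similar expansion is used with atoms in \cite[Section~18]{Tri}. The telescoping of averages in Sections~\ref{S.exist} and~\ref{S.direct} is classical and is also the starting point of \cite{Ch1}. Lemma~\ref{Lm.lip} is a pointwise variant of an estimate in \cite[Section~2.3]{Ch1}. No result of these papers is assumed below.

\subsection{Main results}
We write $|x|$ for the maximum norm on $\R^n$ and $Q_r(x):=\{y:|y-x|\le r\}$. All cubes are closed and have sides parallel to the axes. The symbol $\fint$ denotes an average with respect to Lebesgue measure.

Fix $p\in[1,\infty)$, $\theta\in(0,p)$ and $d\in(0,n)$, and put $s:=\theta/p\in(0,1)$. Let $E\subset\R^n$ be \emph{Ahlfors--David $d$-regular}: $E$ is closed, and $\Hd(E\cap Q_r(x))$ is comparable to $r^d$ uniformly in $x\in E$ and $r\in(0,1]$. Let $\gamma$ belong to Rychkov's class $A_p^{\rm loc}(\R^n)$ \cite{Ry}. Thus $\gamma$ is locally integrable, positive almost everywhere, and
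\[
[\gamma]:=\sup_Q\Bigl(\fint_Q\gamma\Bigr)\Bigl(\fint_Q\gamma^{-\frac1{p-1}}\Bigr)^{p-1}<\infty .
\]
Here $Q$ runs over cubes of side at most $1$, and for $p=1$ the second factor is $(\operatorname{ess\,inf}_Q\gamma)^{-1}$.

Put $d\mu:=\gamma\,dx$, and let $\|\cdot\|_p$ be the norm of $L_p(\mu)$. The space $B:=B^{s}_{p,1}(\R^n,\gamma)$ consists of all $f\in L_1^{\rm loc}(\R^n)$ with
\[
\|f\|_B:=\|f\|_p+\int_0^1t^{-s}\|\osc_tf\|_p\,\frac{dt}t<\infty,
\qquad
\osc_tf(x):=\frac1{t^n}\int_{Q_t(x)}|f(y)-f(x)|\,dy .
\]
A measurable function $\phi:E\to\R$ is the \emph{trace} of $f$, written $\phi=\Tr f$, if
\[
\lim_{r\to0}\fint_{Q_r(x)}|f(y)-\phi(x)|\,dy=0\qquad\text{for $\Hd$-a.e. }x\in E.
\]
Functions on $E$ that agree $\Hd$-almost everywhere are identified. The first result concerns the existence of traces.

\begin{Th}[{\cite[Theorem~1.1]{Ch1}}]\label{Th.exist}
Suppose that $\inf_{0<r<1}r^{-d-\theta}\mu(Q_r(x))>0$ for $\Hd$-a.e. $x\in E$. Then every $f\in B$ has a trace to $E$.
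\end{Th}

To describe the traces, set $\Psi_x(r):=r^{-\theta}\mu(Q_r(x))$. A point $z$ is a point of \emph{$p$-rapid singularity of degree $\theta$} if $\Psi_z(r)\to\infty$ as $r\to0$ and
\begin{align}
\sup_{0<r<1}\Bigl(\int_r^1\Psi_z(t)\,\frac{dt}t\Bigr)^{\frac1p}
\Bigl(\int_0^r\Psi_z(t)^{-\frac1{p-1}}\,\frac{dt}t\Bigr)^{\frac{p-1}p}&<\infty
&&\text{if }p>1,\label{eq.Hp}\\
\sup_{0<r<1}\frac1{\Psi_z(r)}\int_r^1\Psi_z(t)\,\frac{dt}t&<\infty
&&\text{if }p=1.\label{eq.H1}
\end{align}
Let $S$ be the set of all such points in $E$. The set $E$ is \emph{codimension-$\theta$ almost regular with respect to $\gamma$} if $S$ is finite and there are constants $C_1,C_2>0$ and a measurable, a.e. positive function $\bar\gamma:E\to\R$ such that the measure $\nu:=\bar\gamma\,\Hd\lfloor_E$ satisfies
\begin{equation}\label{eq.AR}
C_1\Psi_x(r)\le\nu(Q_r(x))\le C_2\Psi_x(r),
\qquad x\in E\setminus S,\quad 0<r\le\min\{1,\tfrac12\dist(x,S)\}.
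\end{equation}
By convention $\dist(x,\emptyset)=\infty$. Note that $\nu$ and $\Hd\lfloor_E$ have the same null sets.

Let $\rho_S$ be the minimum of $1$ and the numbers $\frac12|z-z'|$, where $z,z'\in S$ are distinct. Put
\[
U_z:=E\cap Q_{\rho_S}(z),\qquad U:=\bigcup_{z\in S}U_z .
\]
A point $z\in S$ is a \emph{generalized weighted Lebesgue point} of $\phi$ if $\phi-\phi_z\in L_p(U_z,\nu)$ for some number $\phi_z$. This number is unique and depends linearly on $\phi$, because $\nu(U_z)=\infty$ (Lemma~\ref{Lm.sing}). Let $\LL$ be the space of all $\phi\in L_p(E\setminus U,\nu)$ for which every $z\in S$ is such a point, with the norm
\[
\|\phi\|_\LL:=\|\phi\|_{L_p(E\setminus U,\nu)}+\sum_{z\in S}\bigl(|\phi_z|+\|\phi-\phi_z\|_{L_p(U_z,\nu)}\bigr).
\]
The main theorem identifies $\LL$ with the trace-space.

\begin{Th}[{\cite[Theorem~1.3]{Ch1}}]\label{Th.main}
Suppose that $E$ is codimension-$\theta$ almost regular with respect to $\gamma$. Then every $f\in B$ has a trace to $E$, the set of all traces is $\LL$, and
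\[
C^{-1}\|\phi\|_\LL\le\inf\{\|f\|_B:f\in B,\ \Tr f=\phi\}\le C\|\phi\|_\LL,\qquad\phi\in\LL .
\]
The constant $C$ depends only on $n,p,\theta,[\gamma],C_1,C_2,\#S,\rho_S$ and, for $z\in S$, on $\mu(Q_1(z))$ and the supremum in \eqref{eq.Hp} or \eqref{eq.H1}.
\end{Th}

The dependence on $\mu(Q_1(z))$ cannot be dropped: multiplying $\gamma$ and $\bar\gamma$ by a constant rescales $\|f\|_B$ but not $|\phi_z|$.

\subsection{Plan of the paper}
\begin{itemize}
\item Section~\ref{S.prel} contains four elementary lemmas.
\item Section~\ref{S.exist} gives a criterion for Lebesgue points and proves Theorem~\ref{Th.exist}.
\item Section~\ref{S.direct} shows that $\Tr:B\to\LL$ is well defined and bounded.
\item Section~\ref{S.inverse} constructs extensions and completes the proof of Theorem~\ref{Th.main}.
\item Section~\ref{S.ex} spells out the result for singular power weights.
\end{itemize}

\section{Preliminaries}\label{S.prel}

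The constants implicit in $\lesssim$ and $\approx$ depend only on the quantities listed in Theorem~\ref{Th.main}. In the proof of Theorem~\ref{Th.exist} they may also depend on the regularity constants of $E$. Measurable functions are represented by everywhere finite Borel functions.

\subsection{Geometric notation}
For a closed set $A$ we put $Q_r(A):=\bigcup_{a\in A}Q_r(a)$.

\begin{Lm}\label{Lm.cover}
Let $\sigma,\tau$ be Borel measures on $\R^n$, let $A$ be closed, and let $r,\Lambda>0$. Suppose that $\sigma(Q_r(a))\le\Lambda\,\tau(Q_r(a))$ for all $a\in A$. If $u,v\ge0$ are Borel functions with $u(x)\le v(y)$ whenever $|x-y|\le2r$, then
\[
\int_{Q_{r/2}(A)}u\,d\sigma\le5^n\Lambda\int_{Q_r(A)}v\,d\tau .
\]
\end{Lm}

\begin{proof}
Take a maximal set $\{a_i\}\subset A$ with mutual distances greater than $r/2$. The cubes $P_i:=Q_r(a_i)$ cover $Q_{r/2}(A)$. Since the cubes $Q_{r/4}(a_i)$ are disjoint, a comparison of volumes shows that no point lies in more than $5^n$ of the $P_i$. It remains to sum the inequalities
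\[
\int_{P_i}u\,d\sigma\le\sigma(P_i)\inf_{P_i}v\le\Lambda\int_{P_i}v\,d\tau .\qedhere
\]
\end{proof}

\subsection{Weights}
Put $M_tf(x):=\fint_{Q_t(x)}|f|$. The Muckenhoupt condition is used only through the following standard lemma.

\begin{Lm}\label{Lm.av}
We have $L_p(\mu)\subset L_1^{\rm loc}(\R^n)$. For each $R>0$ there is $C=C(n,p,[\gamma],R)$ such that, for $0<t\le R$,
\[
\|M_tf\|_p\le C\|f\|_p,\qquad\|\osc_tf\|_p\le C\|f\|_p,\qquad\mu(Q_{2t}(x))\le C\mu(Q_t(x)).
\]
\end{Lm}

\begin{proof}
By H\"older's inequality, $\mu(Q)(\fint_Q|f|)^p\le[\gamma]\int_Q|f|^p\,d\mu$ for every cube $Q$ of side at most $1$. This gives the inclusion.

For $t\le1/4$, tile $\R^n$ by cubes $Q$ of side $2t$, and let $2Q$ be the concentric cube of side $4t$. On $Q$ we have $M_tf\le2^n\fint_{2Q}|f|$, so $\int_Q(M_tf)^p\,d\mu\lesssim\int_{2Q}|f|^p\,d\mu$. Summing over $Q$ proves the first estimate for these $t$. Larger $t$ are reached by iterating $M_{3t/2}f\lesssim M_t(M_tf)$, which holds because $Q_t(x)\cap Q_t(y)$ has volume at least $(t/2)^n$ when $|x-y|\le3t/2$.

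The other two estimates follow from the first, since $\osc_tf\le2^n(M_tf+|f|)$ and $M_{3t}\chi_{Q_t(x)}=3^{-n}$ on $Q_{2t}(x)$.
\end{proof}

When $E$ is almost regular, we put
\[
D_k:=\{x\in E:\dist(x,S)\ge2^{1-k}\},\qquad k\ge0 .
\]
These closed sets increase to $E\setminus S$, and \eqref{eq.AR} applies to $x\in D_k$ with $r=2^{-k}$. For $x\in U_z$ we have $\dist(x,S)=|x-z|\le1$. Hence, if $x\in U_z\setminus\{z\}$ and $m$ is the least index with $x\in D_m$, then
\begin{equation}\label{eq.m}
m\ge1\qquad\text{and}\qquad|x-z|<2^{2-m}.
\end{equation}

\begin{Lm}\label{Lm.sing}
Let $E$ be almost regular and $z\in S$. Then $\nu(U_z)=\infty$ and
\begin{equation}\label{eq.annulus}
1+\nu(D_k\cap U_z)\lesssim\Psi_z(2^{-k}),\qquad k\ge0 .
\end{equation}
\end{Lm}

\begin{proof}
As $d>0$, the point $z$ is not isolated in $E$. Let $x\in E\setminus S$ tend to $z$, and put $r:=|x-z|/2$. By \eqref{eq.AR} and doubling, $\nu(U_z)\ge\nu(Q_r(x))\gtrsim\Psi_z(r)\to\infty$.

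Doubling also gives $\Psi_z(t)\approx\Psi_z(r)$ for $r/2\le t\le r\le1$. If $p>1$, the second integral in \eqref{eq.Hp} is therefore $\gtrsim\Psi_z(r)^{-1/(p-1)}$. So \eqref{eq.H1} holds for every $p$. With $r=2^{-k}$ it yields
\begin{equation}\label{eq.geom}
\sum_{j=0}^k\Psi_z(2^{-j})\lesssim\Psi_z(2^{-k}).
\end{equation}
The term with $j=0$ equals $\mu(Q_1(z))\gtrsim1$. By \eqref{eq.m}, the sets $A_j:=D_j\cap Q_{2^{2-j}}(z)$, $1\le j\le k$, cover $D_k\cap U_z$. Lemma~\ref{Lm.cover} with $\sigma=\nu$, $\tau=\mu$, $r=2^{-j}$ and $u=v=1$ gives
\[
\nu(A_j)\lesssim2^{j\theta}\mu(Q_{5\cdot2^{-j}}(z))\lesssim\Psi_z(2^{-j}).
\]
Thus \eqref{eq.annulus} follows from \eqref{eq.geom}.
\end{proof}

\subsection{Weighted Besov spaces}
For $f\in B$ put $b_k:=2^{ks}\|\osc_{2^{2-k}}f\|_p$. Then
\begin{equation}\label{eq.b}
\sum_{k\ge-3}b_k\lesssim\|f\|_B .
\end{equation}
Indeed, $b_k\lesssim\|f\|_p$ for $-3\le k\le2$ by Lemma~\ref{Lm.av}. For $k\ge3$, use that $\osc_{2^{2-k}}f\le2^n\osc_tf$ for $t\in[2^{2-k},2^{3-k}]$.

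\begin{Lm}\label{Lm.lip}
Let $0<\varepsilon\le1$ and $h\in L_p(\mu)$. Suppose that $|f|\le h$ and
\[
|f(y)-f(x)|\le h(x)\,|x-y|/\varepsilon\qquad\text{whenever }|x-y|\le\varepsilon .
\]
Then $\|f\|_B\lesssim\varepsilon^{-s}\|h\|_p$.
\end{Lm}

\begin{proof}
We have $\|\osc_tf\|_p\lesssim\min\{1,t/\varepsilon\}\|h\|_p$: for $t\le\varepsilon$ by hypothesis, and for $\varepsilon<t\le1$ by Lemma~\ref{Lm.av}. Integrate against $t^{-s-1}\,dt$, using $0<s<1$.
\end{proof}

\section{Existence of traces}\label{S.exist}

Fix $f\in B$. For $k\in\mathbb Z$ define the continuous functions
\[
f_k(x):=\fint_{Q_{2^{-k}}(x)}f,\qquad\omega_k(x):=\fint_{Q_{2^{-k}}(x)}|f-f_k(x)| .
\]
For every $c\in\R$ we have $\omega_k(x)\le2\fint_{Q_{2^{-k}}(x)}|f-c|$. Taking $c=f(y)$ and enlarging the cube to $Q_{2^{2-k}}(y)$, we get
\begin{equation}\label{eq.osc}
\omega_k(x)\le2^{n+1}\,\osc_{2^{2-k}}f(y)\qquad\text{whenever }|x-y|\le2^{1-k}.
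\end{equation}

\begin{Lm}\label{Lm.leb}
If $\sum_{k\ge0}\omega_k(x)<\infty$, then $f^*(x):=\lim_{k\to\infty}f_k(x)$ exists and
\begin{equation}\label{eq.leb}
\fint_{Q_{2^{-m}}(x)}|f-f^*(x)|\lesssim\sum_{k\ge m}\omega_k(x),\qquad m\in\mathbb Z .
\end{equation}
In particular, $\fint_{Q_r(x)}|f-f^*(x)|\to0$ as $r\to0$.
\end{Lm}

\begin{proof}
Since $|f_{k+1}(x)-f_k(x)|\le2^n\omega_k(x)$, the limit exists and $|f^*(x)-f_m(x)|\le2^n\sum_{k\ge m}\omega_k(x)$. Adding $\omega_m(x)$ gives \eqref{eq.leb}. For $2^{-m-1}<r\le2^{-m}$, the average over $Q_r(x)$ is at most $2^n$ times the average in \eqref{eq.leb}.
\end{proof}

The function $f^*$ is Borel on the set where the series converges. Hence $\Tr f=f^*|_E$ as soon as the series converges $\Hd$-a.e. on $E$.

\begin{proof}[Proof of Theorem~\ref{Th.exist}]
For $N\in\mathbb N$, let $A_N$ be the set of $x\in E$ such that $r^{d+\theta}\le N\mu(Q_r(x))$ for all $r\in(0,1)$. These sets are closed, because $\mu(Q_r(x))$ is continuous in $x$, and they cover almost all of $E$. For $a\in A_N$ and $r<1$ we have $\Hd(E\cap Q_r(a))\lesssim Nr^{-\theta}\mu(Q_r(a))$.

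Apply Lemma~\ref{Lm.cover} with $\sigma=\Hd\lfloor_E$, $\tau=\mu$, $r=2^{-k}$, taking for $u$ and $v$ the $p$th powers of the two sides of \eqref{eq.osc}. We obtain $\|\omega_k\|_{L_p(A_N,\Hd)}\lesssim N^{1/p}b_k$ for $k\ge1$. By \eqref{eq.b}, the series $\sum_k\omega_k$ converges almost everywhere on each $A_N$.
\end{proof}

\section{The direct trace theorem}\label{S.direct}

In this section and the next, $E$ is almost regular.

\begin{Prop}\label{Prop.direct}
Every $f\in B$ has a trace $\phi\in\LL$, and $\|\phi\|_\LL\lesssim\|f\|_B$. Moreover, $\phi_z=f^*(z)$ for all $z\in S$.
\end{Prop}

\begin{proof}
\emph{Step 1: existence.} Apply Lemma~\ref{Lm.cover} with $\sigma=\nu$, $\tau=\mu$, $A=D_k$, $r=2^{-k}$ and $\Lambda=C_22^{k\theta}$ to the $p$th powers of the two sides of \eqref{eq.osc}. This gives
\begin{equation}\label{eq.reg}
\|\omega_k\|_{L_p(D_k,\nu)}\lesssim b_k,\qquad k\ge0 .
\end{equation}
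By \eqref{eq.b}, the series $\sum_k\omega_k$ converges $\nu$-a.e. on each $D_m$, hence almost everywhere on $E$. So $\phi:=f^*|_E$ is the trace of $f$.

Let $z\in S$. Write \eqref{eq.osc} with $x=z$ and with $k-3$ in place of $k$, and integrate its $p$th power over $y\in Q_{2^{-k}}(z)$ against $\mu$. The result is $\omega_{k-3}(z)\Psi_z(2^{-k})^{1/p}\lesssim b_{k-3}$. By \eqref{eq.annulus},
\begin{equation}\label{eq.sing}
\omega_{k-3}(z)\bigl(1+\nu(D_k\cap U_z)\bigr)^{1/p}\lesssim b_{k-3},\qquad k\ge0 .
\end{equation}
In particular, Lemma~\ref{Lm.leb} applies at $z$.

\emph{Step 2: the estimate near $z\in S$.} Let $x\in U_z\setminus\{z\}$ be a point where $\sum_k\omega_k$ converges, and let $m$ be the least index with $x\in D_m$. By \eqref{eq.m}, $Q_{2^{-m}}(x)\subset Q_{2^{3-m}}(z)$. Hence \eqref{eq.leb} yields
\begin{align*}
|f^*(x)-f^*(z)|
&\le\fint_{Q_{2^{-m}}(x)}|f-f^*(x)|+8^n\fint_{Q_{2^{3-m}}(z)}|f-f^*(z)|\\
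&\lesssim\sum_{k\ge0}\chi_{D_k}(x)\bigl(\omega_k(x)+\omega_{k-3}(z)\bigr).
\end{align*}
By Minkowski's inequality, \eqref{eq.reg} and \eqref{eq.sing},
\[
\|\phi-f^*(z)\|_{L_p(U_z,\nu)}\lesssim\sum_{k\ge0}(b_k+b_{k-3})\lesssim\|f\|_B .
\]
Thus $z$ is a generalized weighted Lebesgue point of $\phi$, and $\phi_z=f^*(z)$.

\emph{Step 3: the remaining terms.} Let $l$ be the least integer with $2^{1-l}\le\rho_S$, and put $r:=2^{-l}$. Then $E\setminus U\subset D_l$. By \eqref{eq.leb},
\[
|f^*|\lesssim M_rf+\sum_{k\ge l}\omega_k
\]
almost everywhere on $D_l$ and everywhere on $S$. By \eqref{eq.reg} and \eqref{eq.sing}, the sum is $\lesssim\|f\|_B$ both in $L_p(D_l,\nu)$ and at each $z\in S$.

For the first term, note that $M_rf(x)\le3^nM_{3r}f(y)$ when $|x-y|\le2r$. Apply Lemma~\ref{Lm.cover} as in Step~1, and for $z\in S$ integrate over $y\in Q_r(z)$, whose $\mu$-measure is $\gtrsim1$. Together with Lemma~\ref{Lm.av}, this gives
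\[
\|M_rf\|_{L_p(D_l,\nu)}+\sum_{z\in S}M_rf(z)\lesssim\|M_{3r}f\|_p\lesssim\|f\|_p .
\]
Therefore $\|\phi\|_{L_p(E\setminus U,\nu)}+\sum_{z\in S}|\phi_z|\lesssim\|f\|_B$.
\end{proof}

\section{The inverse trace theorem}\label{S.inverse}

\subsection{Extension of smooth functions}
Put $\Omega:=\R^n\setminus S$. By \eqref{eq.AR}, the measure $\nu$ is finite on compact subsets of $\Omega$. Also $\nu(S)=0$. Consequently $C_0^\infty(\Omega)$ is dense in $L_p(\nu)$ (use \cite[Theorems~2.18 and~3.14]{Rud} and mollify).

\begin{Lm}\label{Lm.layer}
For $F\in C_0^\infty(\Omega)$ and $\varepsilon>0$, put
\[
T_\varepsilon F(x):=F(x)\bigl(1-\dist(x,E)/\varepsilon\bigr)_+ .
\]
Then $T_\varepsilon F$ is continuous, equals $F$ on $E$, and
\[
\limsup_{\varepsilon\to0}\|T_\varepsilon F\|_B\lesssim\|F\|_{L_p(\nu)} .
\]
\end{Lm}

\begin{proof}
Only the estimate needs proof. Let $K$ be the support of $F$ and $L$ its Lipschitz constant. Assume that $9\varepsilon\le\min\{1,\dist(K,S)\}$, and put $A:=E\cap Q_\varepsilon(K)$. The function $T_\varepsilon F$ vanishes outside $Q_\varepsilon(A)$, and
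\[
|T_\varepsilon F(y)-T_\varepsilon F(x)|\le L|x-y|+|F(x)|\,|x-y|/\varepsilon .
\]
So Lemma~\ref{Lm.lip} applies with $h:=(|F|+L\varepsilon)\chi_{Q_{2\varepsilon}(A)}$.

Since $\dist(A,S)\ge8\varepsilon$, the lower bound in \eqref{eq.AR} holds on $A$ with $r=4\varepsilon$. We may therefore use Lemma~\ref{Lm.cover} with
\[
\sigma=\mu,\quad\tau=\nu,\quad r=4\varepsilon,\quad\Lambda=r^\theta/C_1,\quad u=(|F|+L\varepsilon)^p,\quad v=(|F|+9L\varepsilon)^p .
\]
The two lemmas give
\[
\|T_\varepsilon F\|_B^p\lesssim\varepsilon^{-\theta}\int_{Q_{2\varepsilon}(A)}(|F|+L\varepsilon)^p\,d\mu
\lesssim\int_{Q_{5\varepsilon}(K)}(|F|+9L\varepsilon)^p\,d\nu .
\]
The set $Q_{5\varepsilon}(K)$ is compact in $\Omega$. By dominated convergence, the last integral tends to $\int|F|^p\,d\nu$ as $\varepsilon\to0$.
\end{proof}

\subsection{Extension operator}
It is immediate from the definition of $\LL$ that
\begin{equation}\label{eq.L0}
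L_p(\nu)=\{\psi\in\LL:\psi_z=0\text{ for all }z\in S\},
\qquad\|\psi\|_{L_p(\nu)}\approx\|\psi\|_\LL\quad\text{on this subspace}.
\end{equation}

\begin{Prop}\label{Prop.inverse}
For every $\phi\in\LL$ there is $f\in B$ with $\Tr f=\phi$ and $\|f\|_B\lesssim\|\phi\|_\LL$.
\end{Prop}

\begin{proof}
\emph{Step 1: data in $L_p(\nu)$.} Let $0\ne\psi\in L_p(\nu)$ and $a:=\|\psi\|_{L_p(\nu)}$. Put $G_0:=0$, and for $j\ge1$ choose $G_j\in C_0^\infty(\Omega)$ with $\|\psi-G_j\|_{L_p(\nu)}\le2^{-j}a$. Then $\|G_j-G_{j-1}\|_{L_p(\nu)}\le3\cdot2^{-j}a$. By Lemma~\ref{Lm.layer}, there are $\varepsilon_j>0$ such that
\[
w_j:=T_{\varepsilon_j}(G_j-G_{j-1})\qquad\text{satisfies}\qquad\|w_j\|_B\lesssim2^{-j}a .
\]
The series $w:=\sum_{j\ge1}w_j$ converges in $L_p(\mu)$ and absolutely almost everywhere. Since $\osc_t$ is countably subadditive, Minkowski's inequality gives
\[
\Bigl\|w-\sum_{j=1}^Nw_j\Bigr\|_B\le\sum_{j>N}\|w_j\|_B\lesssim2^{-N}a,\qquad N\ge0 .
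\]
In particular, $w\in B$ and $\|w\|_B\lesssim a$. The $N$th partial sum is continuous and equals $G_N$ on $E$, so its trace is $G_N|_E$. By Proposition~\ref{Prop.direct} and \eqref{eq.L0},
\[
\|\Tr w-\psi\|_\LL\le\|\Tr w-G_N\|_\LL+\|G_N-\psi\|_\LL\lesssim2^{-N}a .
\]
Letting $N\to\infty$, we conclude that $\Tr w=\psi$.

\emph{Step 2: general data.} Given $\phi\in\LL$, put
\[
g:=\sum_{z\in S}\phi_z\eta_z,\qquad\eta_z(x):=(1-|x-z|/\rho_S)_+ .
\]
Lemma~\ref{Lm.lip} with $\varepsilon=\rho_S$ and $h=\chi_{Q_2(z)}$ gives $\|\eta_z\|_B\lesssim1$. Hence $\|g\|_B\lesssim\|\phi\|_\LL$. The function $g$ is continuous, so $g^*(z)=g(z)=\phi_z$ for $z\in S$. By Proposition~\ref{Prop.direct}, the function $\psi:=\phi-\Tr g$ belongs to $\LL$, satisfies $\|\psi\|_\LL\lesssim\|\phi\|_\LL$, and has $\psi_z=0$ for all $z\in S$. By \eqref{eq.L0}, $\psi\in L_p(\nu)$. Take $f:=g+w$, where $w$ is the extension of $\psi$ from Step~1 (and $w=0$ if $\psi=0$).
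\end{proof}

Propositions~\ref{Prop.direct} and~\ref{Prop.inverse} prove Theorem~\ref{Th.main}. Choosing one such $f$ for each $\phi$ defines a bounded extension operator $\LL\to B$, which we do not claim to be linear.

\section{Examples}\label{S.ex}

Step~2 above shows that $\LL$ is the direct sum of $L_p(\nu)$ and the span of the functions $\eta_z|_E$, $z\in S$. We illustrate this with the model case of \cite{Ch1}.

\begin{Example}
Let $n\ge2$, $p>1$, $\theta=1$, $E=\R^{n-1}$, and $\gamma=\bar\gamma=|x|^\alpha$ away from the origin, where $-n<\alpha<-(n-1)$. Then $\gamma\in A_p^{\rm loc}(\R^n)$. The function $\Psi_0(r)$ is a constant multiple of the negative power $r^{\alpha+n-1}$, so the origin is a point of $p$-rapid singularity. For $x\in E\setminus\{0\}$ and $r\le|x|/2$, both $\Psi_x(r)$ and $\nu(Q_r(x))$ are comparable to $r^{n-1}|x|^\alpha$. Thus $E$ is almost regular with $S=\{0\}$. The traces of $B^{1/p}_{p,1}(\R^n,|x|^\alpha)$ are exactly the functions
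\[
c\,(1-|x|)_++\psi(x),\qquad c\in\R,\quad\psi\in L_p(\R^{n-1},|x|^\alpha),
\]
and the quotient norm is equivalent to $|c|+\|\psi\|_{L_p(\R^{n-1},|x|^\alpha)}$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Bes} O.~V. Besov, \emph{Investigation of a family of function spaces in connection with theorems of imbedding and extension}, Amer. Math. Soc. Transl. (2) \textbf{40} (1964), 85--126.

\bibitem{BG} V.~I. Burenkov and M.~L. Gol'dman, \emph{On the extension of functions from $L_p$}, Trudy Mat. Inst. Steklov. \textbf{150} (1979), 31--51.

\bibitem{Ch1} A.~Y. Chikalov, \emph{Traces of weighted Besov spaces to Ahlfors--David regular sets: the limiting case}, arXiv:2606.29298 (2026).

\bibitem{Ch2} A.~Y. Chikalov, \emph{Traces of Besov spaces to regular subsets of metric measure spaces: the limiting case}, arXiv:2606.29396 (2026).

\bibitem{Ch3} A.~Y. Chikalov, \emph{On the linearity of extension operators for traces of Besov spaces on metric measure spaces: the limiting case}, arXiv:2607.11604 (2026).

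\bibitem{Gag} E.~Gagliardo, \emph{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili}, Rend. Sem. Mat. Univ. Padova \textbf{27} (1957), 284--305.

\bibitem{GKZ} A.~Gogatishvili, P.~Koskela and Y.~Zhou, \emph{Characterizations of Besov and Triebel--Lizorkin spaces on metric measure spaces}, Forum Math. \textbf{25} (2013), 787--819.

\bibitem{Gol} M.~L. Gol'dman, \emph{On the extension of functions from $L_p(\R^m)$ to a space of higher dimension}, Math. Notes \textbf{25} (1979), 266--270.

\bibitem{HS} D.~D. Haroske and H.-J. Schmeisser, \emph{On trace spaces of function spaces with a radial weight: the atomic approach}, Complex Var. Elliptic Equ. \textbf{55} (2010), 875--896.

\bibitem{Joh} J.~Johnsen, \emph{Traces of Besov spaces revisited}, Z. Anal. Anwend. \textbf{19} (2000), 763--779.

\bibitem{Mir} P.~Mironescu, \emph{Note on Gagliardo's theorem ``$\operatorname{tr}W^{1,1}=L^1$''}, Ann. Univ. Buchar. Math. Ser. \textbf{6} (2015), 99--103; hal-01131162.

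\bibitem{Pio} I.~Piotrowska, \emph{Traces on fractals of function spaces with Muckenhoupt weights}, Funct. Approx. Comment. Math. \textbf{36} (2006), 95--117.

\bibitem{Rud} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\bibitem{Ry} V.~S. Rychkov, \emph{Littlewood--Paley theory and function spaces with $A_p^{\rm loc}$ weights}, Math. Nachr. \textbf{224} (2001), 145--180.

\bibitem{Tri} H.~Triebel, \emph{Fractals and Spectra}, Birkh\"auser, Basel, 1997.

\end{thebibliography}

\end{document}
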